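\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Pf}{{\sc Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.5cm}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cs}{{\rm cs}}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}

\begin{document}
\title{Holonomy and the Burns-Epstein invariant of Spherical CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every class in the third homology of the discrete group $PU(2,1)$
is the holonomy class of a closed spherical CR three manifold. We then prove that
the Burns-Epstein invariant of such a manifold can be irrational, and that its values
span an infinite dimensional vector space over $\Q$. The same results hold
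for conformally flat three manifolds and their $\eta$-invariants.
\end{abstract}

\section{Introduction}

The dilogarithm attaches two numbers to a closed hyperbolic three manifold,
its volume and its Chern-Simons invariant. Both depend only on the class which the
holonomy defines in the third homology of $PSL(2,\C)$, taken as a discrete group.

For spherical CR manifolds, which are modeled on the action of $PU(2,1)$ on $S^3$,
Falbel \cite{F} constructed the analog of the volume and found that it vanishes
in the closed case. Falbel and Wang \cite{FW} lifted his construction to the Bloch
group, and noted that they had no example of infinite order. The
remaining numerical invariant is the Chern-Simons invariant. In CR geometry
it is the invariant $\mu$ of Burns and Epstein \cite{BE}, whose critical points are
the spherical structures. It is rational for boundaries of complex hyperbolic
manifolds and, as far as we know, in all published spherical examples.
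So it was not clear that these invariants see anything beyond torsion.

We determine here the holonomy classes of closed spherical CR manifolds:
{\sl every element of $H_3(PU(2,1),\Z)$ occurs} (Theorem \ref{thm:classes}). In fact,
a representation of the fundamental group of a closed oriented three manifold extends to the
holonomy of a spherical CR structure on some connected sum if and only if it lifts
to the double cover of $PU(2,1)$, and the extension can be chosen with the same class
(Theorem \ref{thm:holonomy}). Every element of the Bloch group fixed by complex
conjugation is then a Falbel-Wang invariant (Proposition \ref{prop:bloch}).
Our main result is that {\sl the Burns-Epstein invariants of closed spherical CR
manifolds span an infinite dimensional vector space over $\Q$}
(Theorem \ref{thm:main}). The proofs also apply to conformal geometry, and give closed
conformally flat three manifolds with irrational $\eta$-invariant.

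The geometric idea is the following. The h-principle gives a structure with
prescribed holonomy outside a ball, and one has to fill in an immersed sphere.
This is possible if one allows branching along knots. We trade branching along a knot for
non-abelian branching along a chain of small round circles. A neighbourhood of a round
circle can in turn be replaced by a circle bundle over a hyperbolic surface, over
which the covering extends without branching.

We also need representations with independent Chern-Simons invariants. Rationality
questions of this kind go back to Cheeger and Simons \cite{ChS}. We use
cyclic branched covers of the figure eight knot. Their invariants are given by
the values of one function at roots of unity, and the arithmetic statement we need
about that function is proved in section \ref{section:roots}.

\section{Structures and blocks}

Throughout, $G$ is either the group $PU(2,1)$ of CR automorphisms or the group
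$SO_0(4,1)$ of orientation preserving conformal transformations of
$S^3\subset\C^2$. Both contain $SU(2)$. A {\sl $G$-manifold} is a three manifold with
charts in $S^3$ and transition maps in $G$. It is oriented by its charts.
A {\sl round circle} is a $\C$-circle (the intersection of $S^3$ with a complex line
meeting the open ball) in the first case and an ordinary circle in the second.

We write $H_3(G)$ for the integral homology of the discrete group $G^\delta$.
A closed $G$-manifold $M$ with holonomy $\rho$ has a {\sl holonomy class}
$$
[M]_G=\rho_*[M]\in H_3(G).
$$

\begin{dfn}
A block is a compact $G$-manifold $B$ together with a local isomorphism from a
neighbourhood of $\partial B$ to $S^3$, called its boundary map.
\end{dfn}

The boundary map trivializes the flat bundle of $B$ over $\partial B$. We obtain a
classifying map $(B,\partial B)\rightarrow (BG^\delta,*)$ and a class
$[B]_G\in H_3(G)$. We call the block {\sl null} if this class is zero.

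\medskip
{\bf Remarks}
\begin{enumerate}
\item Classes add when blocks are glued compatibly with their boundary maps.
\item A covering of degree $d$ multiplies the class by $d$.
\item If the boundary map extends to a local isomorphism $B\rightarrow S^3$, the block is null.
\end{enumerate}

\section{Circles and knots}

We start with the classical structures on circle bundles (cf. \cite{BS}). Let $S_g^\circ$
be the compact oriented surface of genus $g$ with one boundary component.
On the boundary of a tubular neighbourhood of a knot in $S^3$ we denote by $m$ the meridian
and by $l$ the Seifert longitude, oriented so that $m\cdot l=1$.

\begin{prop}\label{prop:circle}
A round circle $C$ has arbitrarily thin closed tubular neighbourhoods $V$ with the
following property. For every large $g$ there is a null block
$Z\cong S_g^\circ\times S^1$ whose boundary map identifies a collar of $\partial Z$
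with a collar of $\partial V$ in $V$. The fibre corresponds to $m$ and
$\partial S_g^\circ$ to $\pm(l+em)$, where $e$ depends only on $G$ and $g$.
In the CR case $|e|=g-1$.
\end{prop}
\Pf
As $G$ is transitive on round circles, we may take $C=\{(z,0)\in S^3\}$. There is a
subgroup $H\subset G$ and an $H$-equivariant fibration of $S^3\setminus C$ over the
hyperbolic plane, whose fibres are meridians of $C$. In the CR case $H=SU(1,1)$ acts
simply transitively by
$$
(z,w)\mapsto\left(\frac{az+b}{\bar bz+\bar a},\ \frac{w}{\bar bz+\bar a}\right)
$$
and the fibration is $(z,w)\mapsto z$. In the conformal case $H=PSL(2,\R)$ and
$S^3\setminus C$ is conformal to $H^2_\R\times S^1$.

Let $V$ be the complement in $S^3$ of the preimage of a large open disc. For large $g$
the closed disc lies inside a regular $4g$-gon which is a fundamental domain of a
surface group $\Gamma$. This group lifts to $H$. The quotient
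$\Gamma\backslash(S^3\setminus C)$ is a closed $G$-manifold, and its class is zero
because $H_3(\Gamma)=0$. It is a circle bundle containing a copy of
$S^3\setminus V$. Let $Z$ be the complement of that copy. Up to sign, $e$ is the Euler
number of the bundle. In the CR case the bundle is a fibrewise double cover of the unit
tangent bundle, so $|e|=g-1$.
\EPf

The next proposition removes the branching from a double branched cover.
Necklaces along a knot were used in a different way in \cite{GLT}.

\begin{prop}\label{prop:knot}
Let $V$ be a closed tubular neighbourhood of a knot in $S^3$, let $E$ be the closure of its
complement and let $\hat E\rightarrow E$ be the connected double cover. Then the $G$-manifold
$\hat E$ embeds in a connected closed $G$-manifold $Y$ with $[Y]_G=0$.
\end{prop}
\Pf
{\sl 1. A chain of round circles.} We construct discs $D_i$, $i\in\Z/2n$, in the
interior of $V$, bounded by disjoint round circles $C_i$, such that
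\begin{itemize}
\item $D_i$ and $D_{i+1}$ meet transversally in one clasp, that is, in an arc from $C_i$ to $C_{i+1}$,
and all other pairs of discs are disjoint;
\item the clasps, joined by arcs of the $C_i$, form a generator of $H_1(V)$.
\end{itemize}

In the CR case use Heisenberg coordinates $(z,t)\in\C\times\R$, with $\infty\notin V$ and product
$(z,t)\cdot(z',t')=(z+z',t+t'+2\Im z\bar z')$. Approximate the core of $V$ by a Legendrian
knot $\gamma(s)=(z(s),t(s))$ with $|z'|=1$. Let its length be $2nh$, with $n$ large, and put
$$
D_i=\gamma(ih)\cdot\{(z,0)\ :\ |z|\leq 3h/4\}.
$$
The boundary of $D_i$ is a $\C$-circle. Since $\gamma$ is Legendrian,
$\gamma(s)^{-1}\gamma(s+h)=(hz'(s)+O(h^2),O(h^3))$. After a translation, a rotation and a
dilation, the pair $D_i,D_{i+1}$ therefore converges smoothly as $n\rightarrow\infty$, uniformly in $i$, to
$$
\{(z,0):|z|\leq 3/4\},\qquad \{(1+z,-2\Im z):|z|\leq 3/4\}.
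$$
These two discs have one clasp, the real segment $[1/4,3/4]$. Two non-consecutive discs have
disjoint projections to $\C$ if their parameters are close, and are far apart otherwise.
The second condition holds because the chain follows $\gamma$.

In the conformal case let $\gamma$ be the core, parametrised by Euclidean length.
Take round discs of radius $3h/4$ centred at $\gamma(ih)$, tangent to $\gamma$ and,
alternately, to the two vectors of an orthonormal normal framing. The same argument applies.

{\sl 2. A covering of the complement of the chain.} Choose thin neighbourhoods $V_i$ of the $C_i$
as in Proposition \ref{prop:circle}, and let $X$ be the complement of their interiors in $S^3$.
In this step coefficients are in $\Z/2$. Let $a,b\in H^1(X,E)$ count intersections with
the odd and with the even discs. Let $\cal U$ be the group of upper unitriangular
$3\times3$ matrices over $\Z/2$. It has order $8$ and is a central extension of $(\Z/2)^2$ by
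a group $\{1,c\}$. The obstruction to lifting $(a,b):\pi_1X\rightarrow(\Z/2)^2$ to $\cal U$
is $a\cup b\in H^2(X)$.

Each $C_i$ links exactly two circles, both of the opposite parity. So $a$ and $b$ vanish on
its longitude, and exactly one of them is non-zero on its meridian. Hence $a\cup b$ vanishes on the
tori $\partial V_i$, which generate $H_2(X)$. We obtain a surjective lift
$\varphi:\pi_1X\rightarrow{\cal U}$, with $\varphi(\pi_1E)\subset\{1,c\}$.

We claim that $\varphi(\pi_1E)=\{1,c\}$. Otherwise $\varphi$ gives a map
$(X,E)\rightarrow(B{\cal U},*)$, and $a\cup b$ vanishes in the relative group $H^2(X,E)$.
By excision and Lefschetz duality,
$$
H^2(X,E)\cong H_1(X\cap V,\partial X)\cong H_1\Big(V,\bigcup C_i\Big),
$$
and $a\cup b$ corresponds to the union of the clasps. This is the image of the generator of
$H_1(V)$. It is non-zero, as every $C_i$ bounds in $V$. This proves the claim.

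Let $\cal U$ act on itself by left translations. Then $\varphi$ defines a connected covering of $X$ of
degree $8$, whose restriction to $E$ consists of four copies of $\hat E$.

{\sl 3. Closing up.} Glue to each $\partial V_i$ the block $Z_i$ of Proposition
\ref{prop:circle}, with $g\geq2$. The result is a closed $G$-manifold with class zero.
We have $\pi_1Z_i=\pi_1S^\circ_g\times\langle m\rangle$. So the covering extends over $Z_i$
if $\varphi(l+em)$ is a product of two commutators in the centralizer of $\varphi(m)$
in the symmetric group $S_8$.

We know that $\varphi(l)\in\{1,c\}$ and that $\varphi(m)$ has order two. The permutation $c$ is
a commutator of two right translations, and these commute with both $\varphi(m)$ and $c$.
Also $\varphi(m)$ is conjugate to $c$ in $S_8$, both being involutions without fixed points.
So $\varphi(m)$ is a commutator in its own centralizer as well. As $\varphi(l+em)$ is one of
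$1$, $c$, $\varphi(m)$, $c\varphi(m)$, the covering extends. Its total space is $Y$.
\EPf

\section{Immersed spheres and holonomy}

\begin{prop}\label{prop:sphere}
Every cooriented immersion $S^2\rightarrow S^3$ is the boundary of a connected null block
lying on its positive side.
\end{prop}
\Pf
Consider a local diffeomorphism $f:S^2\times(-1,1)\rightarrow S^3$ such that $S^2$ is covered by
the interiors of closed discs $D$ with $f$ injective on $D\times(-1,1)$. We call $f$ a thin
collar. For smooth functions $u,v:S^2\rightarrow(-1,1)$, write $u\prec v$ if there is a
connected null block with two boundary components, which lies above the graph of $u$ near
the first and below the graph of $v$ near the second, the boundary maps being given by $f$.
This relation is transitive. We show that it holds for all $u$ and $v$.

Suppose first that $u<v$ outside a compact subset of the interior of one of the discs $D$.
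Identify $D\times(-1,1)$ with its image. Choose a smaller concentric disc $D'$ with $u<v$ outside
its interior, and let $K$ be the graph of $(u+v)/2$ over $\partial D'$. It is an unknot.
The graphs of $u$ and $v$ over $D$, together with the annulus between them over $\partial D$,
form an immersed sphere $\Sigma$ with corners. It avoids a thin tube around $K$, so it
lifts to the double cover $\hat E$ of the exterior of that tube.

The lift is embedded. Indeed, a double point of $\Sigma$ lies over a point $p$ inside $D'$
with $u(p)=v(p)$. Join its two preimages by moving radially from $p$ to $\partial D$ along the graph
of $u$, crossing the annulus, and returning along the graph of $v$. The resulting loop in $S^3$
bounds the singular disc swept out by the vertical segments between the two graphs, which
meets $K$ once transversally. So the loop does not lift to a loop.

As $\hat E$ is a solid torus, the lifted sphere separates $\hat E$, and hence also the manifold $Y$ of
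Proposition \ref{prop:knot}. One side is contained in $\hat E$ and $[Y]_G=0$, so both sides are null.
Take the side lying above the graph of $u$ and below the graph of $v$. Glue it along the annulus to the
region between the graphs over the complement of $D$. This shows $u\prec v$.

For general $u$ and $v$, take a partition of unity $\chi_1,\dots,\chi_k$ supported in the interiors of
such discs, and put
$$
u_i=u+i\delta+(\chi_1+\dots+\chi_i)(v-u-k\delta).
$$
For small $\delta>0$ these functions take values in $(-1,1)$, and $u_i-u_{i-1}=\delta$ outside the
support of $\chi_i$. Therefore $u=u_0\prec u_1\prec\dots\prec u_k=v$.

By Smale's theorem \cite{Sm}, the given immersion is regularly homotopic to an embedding.
Every immersion has a thin collar, in which all nearby immersions are graphs up to
reparametrization. By compactness, finitely many of the above blocks lead from the given immersion
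to an embedded sphere. Close up with the part of $S^3$ on its positive side.
\EPf

Let $\hat G$ be the connected double cover of $G$.

\begin{thm}\label{thm:holonomy}
Let $M$ be a connected closed oriented three manifold and $\rho:\pi_1M\rightarrow G$ a
representation. The following are equivalent.
\begin{enumerate}
\item $\rho$ lifts to $\hat G$.
\item For some closed oriented $N$, the manifold $M\#N$ has a $G$-structure, compatible with its
orientation, whose holonomy restricts to $\rho$.
\end{enumerate}
In that case one can choose the structure so that $[M\#N]_G=\rho_*[M]$.
\end{thm}
\Pf
Let ${\cal S}\rightarrow M$ be the flat $S^3$-bundle of $\rho$ and $T^v$ its vertical tangent bundle.
Reduce the structure group to the maximal compact subgroup $U(2)$ or $SO(4)$. Then $\cal S$ is the
sphere bundle of an oriented vector bundle $\cal V$ of rank four. It has sections $s$, and
$s^*T^v\oplus\R\cong{\cal V}$. The cover $\hat G$ restricts to the spin cover of the compact
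subgroup, so $\rho$ lifts if and only if $w_2({\cal V})=0$. Since $M$ is parallelizable, this holds
if and only if $s^*T^v\cong TM$ as oriented bundles. It is enough to test this outside a point.

Under condition 2, the developing section gives such an isomorphism outside a ball. So 2 implies 1.

Conversely, we use the theorem of Gromov and Phillips \cite{Gr,P}: on an open manifold, a
fibrewise surjective map from the tangent bundle to the normal bundle of a foliation is homotopic,
through such maps, to the derivative of a map transverse to the foliation. Apply it to the horizontal
foliation of $\cal S$, whose normal bundle is $T^v$. We obtain a $\rho$-equivariant, orientation
preserving local diffeomorphism from the universal cover of $M\setminus\{pt\}$ to $S^3$.

Remove an open ball around the point. What remains is a block with class $\rho_*[M]$, whose boundary
is an immersed sphere. Fill it with the null block of Proposition \ref{prop:sphere}.
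\EPf

\begin{thm}\label{thm:classes}
Every element of $H_3(G)$ is the holonomy class of a connected closed $G$-manifold.
\end{thm}
\Pf
In the spectral sequence of the extension $\Z/2\rightarrow\hat G\rightarrow G$, the differentials
leaving $H_3(G)$ take values in $H_1(G,\Z/2)$ and in a quotient of $H_2(\Z/2,\Z)$. Both vanish, the
first because $G$ is perfect. So $H_3(\hat G)\rightarrow H_3(G)$ is onto. Every third homology class
of a connected space is represented by a connected closed oriented three manifold. Now apply
Theorem \ref{thm:holonomy}.
\EPf

{\bf Remarks}
\begin{enumerate}
\item Kapovich proved that a closed oriented three manifold becomes conformally flat after a suitable
connected sum (see \cite{K} and its references). There the holonomy is not prescribed.
\item The lifting condition is the analog of the one found by Gallo, Kapovich and Marden \cite{GKM}
for projective structures on surfaces. The proof of Proposition \ref{prop:sphere} adapts Alexander's
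classical device of replacing a negatively oriented cell by its complement in the sphere.
\end{enumerate}

\subsection{The Bloch invariant}

Four points in $S^3$, no three on a $\C$-circle, have cross-ratios $z_{12},z_{21},z_{34},z_{43}$
(see \cite{F}). By \cite[section 3]{FW}, the sum $[z_{12}]+[z_{21}]+[z_{34}]+[z_{43}]$ defines a
homomorphism from $H_3(PU(2,1))$ to the pre-Bloch group ${\cal P}(\C)$. The Falbel-Wang invariant of a
closed spherical CR manifold is the image of its holonomy class. Let ${\cal B}(\C)^+$ be the part of the
Bloch group fixed by conjugation. By theorems of Suslin and Borel it is an infinite dimensional
$\Q$-vector space (cf. \cite[section 2]{FW}).

\begin{prop}\label{prop:bloch}
Every element of ${\cal B}(\C)^+$ is the Falbel-Wang invariant of a closed spherical CR manifold.
\end{prop}
\Pf
The group $SL(2,\R)$ acts on an $\R$-circle as on the projective line. For four points on that circle,
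all four $z_{ij}$ above equal the real cross-ratio \cite{F}. So on $H_3(SL(2,\R))$ the invariant
is four times the usual map
$$
H_3(SL(2,\R))\rightarrow K_3^{ind}(\R)\rightarrow{\cal B}(\C)^+.
$$
The first arrow is onto by \cite{HT}. The map $K_3(\C)\rightarrow{\cal B}(\C)$ is onto by \cite{Su},
so by transfer the image of the second arrow contains every $x+\bar x$.
We conclude by divisibility and Theorem \ref{thm:classes}.
\EPf

\subsection{The contact plane}

The invariant $\mu$ is defined when the contact plane field $\xi$ is a trivial complex line bundle.
We show that this can be arranged.

\begin{prop}\label{prop:c1}
Let $G=PU(2,1)$ and suppose that $\rho$ takes values in $SU(2)$. Then the structure in Theorem
\ref{thm:holonomy}, with class $\rho_*[M]$, can be chosen so that $\xi$ is trivial on a finite cover.
\end{prop}
\Pf
The representation lifts, as $SU(2)$ is simply connected. Use the same genus $g$ for all blocks $Z$ in
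the construction, and call the resulting closed manifold $M_g$. It is the union of a compact manifold
$M^\circ$, independent of $g$, and of connected finite covers of blocks $Z$, which we call pieces.

The manifold $M^\circ$ has an atlas with transition maps in $SU(2)$, and this trivializes $\xi$ over it.
Over $Z$ the bundle $\xi$ is also trivial, since $SU(1,1)$ acts simply transitively on $S^3\setminus C$.
The two trivializations differ by a class in $H^1(\partial Z)$. The dual curve is homologous in $Z$ to a
multiple of the fibre. Hence $c_1(\xi)$ is Poincar\'e dual in $M_g$ to a combination of fibres of pieces.
We show that for all but finitely many $g$ these fibres are rationally null-homologous.

Each component $T$ of $\partial M^\circ$ covers the boundary of a tube, with some degree $d_T$.
By push-forward we identify $H_1(T,\Q)$ with $\Q m\oplus\Q l$. The intersection form of $T$ is then
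given by $m\cdot l=1/d_T$, up to a sign independent of $T$. A closed oriented surface in $M_g$,
transverse to $\partial M^\circ$, cuts out a class $k\in H_1(\partial M^\circ,\Q)$ with components
$$
k_T=d_Ta_T(l+em)+b_Tm.
$$
Up to a fixed factor, $a_T$ is the intersection number of the surface with a fibre on $T$. So it is
constant on the boundary of each piece. Projecting to $H_1(Z)$, we also see that $\sum b_T=0$ over the
boundary of each piece.

Let $k$ and $k'$ come from different genera for which the pieces define the same partition of the tori.
Both bound in $M^\circ$, so
$$
0=k\cdot k'=\pm(e-e')\sum_Td_Ta_Ta'_T .
$$
Thus $(a_T)$ and $(a'_T)$ are orthogonal for a fixed positive definite form. As there are finitely many
partitions, a non-zero vector $(a_T)$ occurs for only finitely many $g$. For any other $g$ the class
$c_1(\xi)$ is torsion. It is then the Bockstein of a character $\pi_1M_g\rightarrow\Q/\Z$, and it
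vanishes on the corresponding finite cover.
\EPf

\section{Values at roots of unity}\label{section:roots}

This section is independent of the previous ones and has its own notation. Put
$$
\Delta(z)=(z^2+3z+1)(z^2-z+1)=z^4+2z^3-z^2+2z+1
$$
and, near $z=1$,
$$
h=\frac{1}{\sqrt{\Delta}},\qquad v=\int_1^z(2z^2+z+2)\,h\,\frac{dz}{z},\qquad
w=\int_1^zv\,\frac{dz}{z}.
$$
As functions of $x$, where $z=e^{2\pi ix}$, these are holomorphic for $|x|<1/6$.

\begin{prop}\label{prop:span}
The numbers $w(e^{2\pi ix})$, with $x\in\Q$ and $|x|<1/6$, span an infinite dimensional vector space over $\Q$.
\end{prop}

The proof occupies the rest of the section. It uses an interpolation determinant (cf. \cite{L}) and
Shidlovsky's Wronskian argument at several points (cf. \cite{BB}). As in Bombieri's work on
$G$-functions \cite{Bo}, it matters that the same relations hold at many conjugates of a point.
To obtain such relations we pass to products of the functions $w(z^j)$.

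\subsection{A differential system}

The column $y=(w,v,h)^t$ satisfies a linear differential system over $\Q(z)$ with poles only at the
zeros of $z\Delta(z)$. Let $m$ be a large integer. Put
$$
F(z)=\bigoplus_{J}\ \bigotimes_{j\in J}y(z^j),
$$
where $J$ runs over the subsets of $\{1,\dots,m\}$ with four elements. This column has
$r=81\binom m4$ entries and satisfies the induced system $F'=AF$, with $A$ a matrix over $\Q(z)$.

\begin{prop}\label{prop:independent}
The entries of $F$ are linearly independent over $\C(z)$.
\end{prop}
\Pf
By descending induction on $j$, it suffices to show that a relation
$$
c_0+c_1h(z^j)+c_2v(z^j)+c_3w(z^j)=0
$$
is trivial when its coefficients are polynomials in $z$ and the entries of the $y(z^{j'})$, $j<j'\leq m$.
Use the variable $u=\log z^j$ and put $\lambda=\log\frac{3+\sqrt5}{2}$. Continue the relation
to the half-plane $\Re u>\lambda$. The coefficients are holomorphic in a strictly larger half-plane.

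The points $u_k=\lambda+(2k+1)\pi i$ are simple zeros of $\Delta(e^u)$. Near $u_k$, each of
$$
h,\qquad v-v(u_k),\qquad w-w(u_k)-v(u_k)(u-u_k)
$$
is $\sqrt{u-u_k}$ times a meromorphic function. Separating the single valued part of the relation gives
\begin{equation}\label{eq:even}
c_0+c_2v(u_k)+c_3\big(w(u_k)+v(u_k)(u-u_k)\big)=0
\end{equation}
for all $u$ in the half-plane and all $k\in\Z$.

In the half-plane, $d^2w/du^2$ is a power series in $e^{-u}$ with constant term $\pm2$. Hence $w$ is the
sum of $\pm u^2$, an affine function and a $2\pi i$-periodic function. For fixed $u$, the left side of
(\ref{eq:even}) is therefore a polynomial in $u_k$ with leading term $\mp c_3u_k^2$. So $c_3=0$.
The linear term then gives $c_2=0$, and $c_0=c_1=0$ follows.
\EPf

Let $Q=m^4$ and let $\Sigma$ be the set of roots of unity whose order is a prime $q$ with $Q<q\leq2Q$.
Write $\nu$ for its cardinality. By Chebyshev's estimate,
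\begin{equation}\label{eq:nu}
C_0\,m^8/\log m\leq\nu\leq2m^8
\end{equation}
with an absolute constant $C_0>0$. The matrix $A$ has no pole on $\Sigma$. For $\zeta\in\Sigma$ let $Y_\zeta$
be the fundamental matrix equal to the identity at $\zeta$. We expand it in the local parameter $s$ given by
$$
z=\zeta(1+\kappa s),\qquad\kappa=4\prod_{j=1}^m\Delta(\zeta^j)\neq0.
$$
Its coefficients are values at $\zeta$ of rational functions over $\Q$, so they commute with Galois
conjugation of $\zeta$. Put $d_T={\rm lcm}(1,\dots,T)\leq3^T$.

\begin{prop}\label{prop:integral}
For $t<T$, the coefficients of $s^t$ in $d_T^8Y_\zeta$ belong to $\Z[\zeta]$. For large $m$, on the closed disc
$|s|\leq8^{-m}$ the matrix $Y_\zeta$ is holomorphic and $|\kappa s|\leq1/\nu$.
\end{prop}
\Pf
Consider first the system of $y$ at a root of unity $\omega$ with $\Delta(\omega)\neq0$, in the parameter
$z=\omega(1+4\Delta(\omega)s)$. Then $\Delta(z)/\Delta(\omega)=1+4sp(s)$, where $p\in\Z[\omega][s]$ has
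degree three and absolutely bounded coefficients. Both $(1+4sp(s))^{-1/2}$ and $z^{-1}dz/ds$ lie in
$\Z[\omega][[s]]$, and they are holomorphic on a disc of absolute radius $s_0>0$. The normalized fundamental matrix
is obtained from them by at most two integrations. So it is holomorphic on that disc, and $d_T^2$ clears the
denominators in degrees below $T$.

For $y(z^j)$, take $\omega=\zeta^j$ and substitute
$$
s_j=\frac{(1+\kappa s)^j-1}{4\Delta(\zeta^j)}\in s\,\Z[\zeta][s].
$$
As $|\Delta|\leq7$ on the unit circle, $|s|\leq8^{-m}$ implies $|\kappa s|\leq4(7/8)^m\leq1/\nu$ and
$|s_j|\leq2m(7/8)^m<s_0$ for large $m$. The non-zero entries of $Y_\zeta$ are products of four such series.
\EPf

\subsection{The determinant}

We now prove Proposition \ref{prop:span}. Suppose that the span has finite dimension $D$. Put
$$
R=\frac{1}{16m},\qquad\epsilon=\frac1{162}.
$$
We fix $m$ large in terms of $D$, and then let $T\rightarrow\infty$. Constants in $O(\cdot)$ may depend on
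everything except $T$ and the variable vector $P$ below. Observe that $F$ is holomorphic for $|x|\leq2R$.

\medskip
{\sl 1. Rational relations.} For each of our primes $q$, let $W_q\subset\C^r$ be the smallest subspace
defined over $\Q$ containing all $F(e^{2\pi ia/q})$ with $0<|a|/q\leq2R$. There are at most $m^3/2$ such
vectors. Their $\binom m4$ coordinates $\prod_{j\in J}w(z^j)$ lie in a $\Q$-vector space of dimension at
most $D^4$. So the projection of $W_q$ to these coordinates has dimension at most
$D^4m^3/2\leq\frac12\binom m4$. Therefore
$$
\dim W_q\leq(1-\epsilon)r.
$$
For every $\zeta\in\Sigma$ of order $q$ put $W_\zeta=W_q$.

\medskip
{\sl 2. A subsystem.} For a row $P\in\Q(z)^r$ put $\nabla P=P'+PA$, so that
$(PY_\zeta)'=(\nabla P)Y_\zeta$. For a non-zero $\nabla$-stable subspace $L\subset\Q(z)^r$ define
$$
K_\zeta(L)=\{c\in\C^r:LY_\zeta c=0\},\qquad
e_\zeta(L)=\dim W_\zeta/(W_\zeta\cap K_\zeta(L)).
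$$
The ratio $\sum_\zeta e_\zeta(L)/\dim L$ takes finitely many values. Fix an $L$ which minimizes it. Call
the minimum $\sigma$ and put $\ell=\dim L$. Comparing with the whole space gives
$$
\sigma\leq(1-\epsilon)\nu .
$$
If $\zeta=e^{2\pi ix}\in\Sigma$ with $|x|\leq2R$, then $F=Y_\zeta F(\zeta)$, and
$F(\zeta)\in W_\zeta\setminus K_\zeta(L)$ by Proposition \ref{prop:independent}. In particular $\sigma>0$.

Choose a basis $b_1,\dots,b_\ell\in\Z[z]^r$ of $L$ and a basis of integer vectors for each $W_q$. Put
$n=\lfloor\sigma T\rfloor-n_0$, where $n_0$ is a large constant independent of $T$. Consider
$$
{\cal E}=\Big\{P=\sum p_ib_i\ :\ p_i\in\C[z],\ \deg p_i<n\Big\},
$$
with orthonormal basis $z^ab_i$. Its elements have degree at most $\sigma T\leq\nu T$. Let $\Phi(P)$ be the
vector of all coefficients of $s^t$ in $d_T^8PY_\zeta c$, for $t<T$, $\zeta\in\Sigma$ and $c$ in the chosen
basis of $W_\zeta$. Proposition \ref{prop:integral} and Cauchy's inequality bound the entries of the matrix of
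$\Phi$ by $O(3^{8T}8^{mT}e^T)$. The matrix has $O(T)$ rows and columns, so for large $T$
\begin{equation}\label{eq:norm}
\|\Phi\|\leq e^{3mT}.
\end{equation}

\medskip
{\sl 3. The lower bound.} We claim that $\Phi(P)\neq0$ for every non-zero $P\in\cal E$ with rational
coefficients. Suppose $\Phi(P)=0$. Let $L'$ be the span of the $\nabla^iP$ and $\ell'$ its dimension. By the
Wronskian criterion the entries of $PY_\zeta$ span a complex vector space of dimension $\ell'$. Hence
$\dim K_\zeta(L')=r-\ell'$.

Let $\delta(z)$ be a common denominator of $A$, and let $\bf P$ be the matrix with rows $(\delta\nabla)^iP$,
$0\leq i<\ell'$. It has rank $\ell'$ and polynomial entries of degree at most $\deg P+O(1)$, with a
constant independent of $n_0$. After a constant change of basis, ${\bf P}Y_\zeta$ has $r-\ell'$ zero columns
and $e_\zeta(L')$ further columns vanishing to order at least $T-r$ at $\zeta$. As $Y_\zeta$ is invertible at
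$\zeta$, every maximal minor of $\bf P$ vanishes there to order at least $(T-r)e_\zeta(L')$. Counting the zeros
of a non-zero minor gives
$$
(T-r)\,\ell'\sigma\leq(T-r)\sum_\zeta e_\zeta(L')\leq\ell'(\deg P+O(1)).
$$
This is impossible if $n_0$ is large, which proves the claim.

The entries of $\Phi^*\Phi$ are sums of traces of cyclotomic integers, so they belong to $\Z$. By the claim this
positive semidefinite matrix has no rational kernel, hence no kernel. Thus
\begin{equation}\label{eq:lower}
\det\Phi^*\Phi\geq1.
\end{equation}

\medskip
{\sl 4. A subspace on which $\Phi$ is small.} Let $\Sigma_0$ consist of the points $e^{2\pi ix}\in\Sigma$ with
$|x|\leq R/2$. An interval of length $\lambda$ in $[-2R,2R]$ contains at least $\lambda\nu-2Q$ numbers $x$ with
$e^{2\pi ix}\in\Sigma$. In particular $|\Sigma_0|\geq\nu R/2$. Put $T_1=\lceil(1-\epsilon/2)T\rceil$.

For each $\zeta\in\Sigma$ choose $e_\zeta(L)$ vectors $c$ forming a basis of $W_\zeta$ modulo $K_\zeta(L)$.
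If $\zeta\in\Sigma_0$, include $F(\zeta)$ among them. Let $U\subset\cal E$ be the subspace on which all the
corresponding $PY_\zeta c$ vanish to order $T$ at $\zeta$, except that for $\zeta\in\Sigma_0$ and $c=F(\zeta)$ we
ask only for order $T_1$. These are $\ell\sigma T-|\Sigma_0|(T-T_1)$ conditions, and
$\dim{\cal E}=\ell\sigma T-O(1)$. So
\begin{equation}\label{eq:dim}
\dim U\geq\epsilon\nu RT/5.
\end{equation}

Let $P\in U$ have norm one and put
$$
f(x)=e^{-\pi i\sigma Tx}(PF)(e^{2\pi ix}).
$$
On $|x|\leq2R$ we have $|f(x)|\leq O(T)\,e^{\pi\sigma T|\Im x|}$. Moreover $f$ vanishes to order at least $T_1$ at
every point of this disc which corresponds to an element of $\Sigma$, because $F(\zeta)\in W_\zeta$ there.

Let $x_1\in\C$ be within $1/\nu$ of a point corresponding to $\Sigma_0$. For $t\leq R$, the disc of radius $t$
about $x_1$ contains at least $2\nu(t-t_0)$ of these zeros, where $t_0=(Q+1)/\nu$. The mean of $|\Im x|$ on the
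circle of radius $R$ about $x_1$ is at most $2R/\pi+1/\nu$. Jensen's formula gives
$$
\log|f(x_1)|\leq O(\log T)+2\sigma TR+\pi T-2\nu T_1\int_{t_0}^R\frac{t-t_0}{t}\,dt.
$$
By (\ref{eq:nu}), $t_0/R\rightarrow0$ and $\nu R/m\rightarrow\infty$ as $m\rightarrow\infty$. So the integral
divided by $R$ tends to $1$. Using $\sigma\leq(1-\epsilon)\nu$ and $T_1\geq(1-\epsilon/2)T$, we obtain for large $m$
and then large $T$
$$
\log|f(x_1)|\leq-\tfrac34\,\epsilon\nu RT.
$$

The coordinates of $\Phi(P)$ at $\zeta\notin\Sigma_0$ vanish. Those at $\zeta\in\Sigma_0$ are fixed multiples of the
coefficients of $d_T^8PF$. We apply Cauchy's inequality on $|s|=8^{-m}$, where $|PF|\leq e^{\pi T}|f|$, and get
\begin{equation}\label{eq:small}
\|\Phi(P)\|\leq\exp\left(3mT-\tfrac34\,\epsilon\nu RT\right)\leq\exp\left(-\tfrac12\,\epsilon\nu RT\right).
\end{equation}

\medskip
{\sl 5. Conclusion.} The map $\Phi$ has at most $r\nu T$ singular values, all bounded by (\ref{eq:norm}). By the
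minimax principle, at least $\dim U$ of them are bounded by (\ref{eq:small}). Their product is at least $1$ by
(\ref{eq:lower}). With (\ref{eq:dim}) this gives
$$
0\leq3mr\nu T^2-\tfrac1{10}\,\epsilon^2\nu^2R^2T^2,
$$
that is, $\epsilon^2\nu R^2\leq30mr$. The left side is at least a constant times $m^6/\log m$, and the right side is
at most a constant times $m^5$. This contradiction proves Proposition \ref{prop:span}.
\EPf

\section{Chern-Simons invariants (see \cite{CS,ChS,BE})}

The polynomial $\frac1{8\pi^2}{\rm tr}(X^2)$, in the standard representation of the Lie algebra of $G$, represents a
rational characteristic class. It therefore defines a homomorphism (see \cite{ChS})
$$
\cs:H_3(G)\rightarrow\R/\Q.
$$
For a flat bundle with a section over a closed oriented three manifold, $\cs$ is the integral of the Chern-Simons
form. On $H_3(SU(2))$ it is, up to sign, the usual Chern-Simons invariant in the CR case and twice that invariant in the
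conformal case.

\subsection{The figure eight knot}

\begin{prop}\label{prop:eight}
The image of $H_3(SU(2))$ under $\cs$ spans an infinite dimensional subspace of $\R/\Q$.
\end{prop}
\Pf
We use the formula of Kirk and Klassen \cite[Theorem 4.2]{KK}. Let $\rho_t$ be a smooth path of
$SU(2)$-representations of the exterior of a knot in a closed oriented three manifold. Suppose the meridian and a
longitude have diagonal images with first entries $e^{2\pi i\alpha(t)}$ and $e^{2\pi i\beta(t)}$. If $\rho_0$ and
$\rho_1$ extend to the closed manifold, their Chern-Simons invariants differ by $\pm2\int\beta\,d\alpha$ modulo $\Z$.

The group of the figure eight knot has such a smooth path $\rho_x$, $|x|<1/6$, with
$$
\alpha=\frac14+\frac x2,\qquad\cos2\pi\beta=\cos4\pi x+\cos2\pi x-1,\qquad\beta(0)=0
$$
(see \cite{Bu} and \cite[section 5]{KK}). Write $c=\cos2\pi x$ and $z=e^{2\pi ix}$. Differentiating gives
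$$
\left(\frac{d\beta}{dx}\right)^2=\frac{(4c+1)^2}{(2c+3)(2c-1)}=\frac{(2z^2+z+2)^2}{\Delta(z)}.
$$
Hence
$$
2\int_0^x\beta\,d\alpha=\pm\frac{w(e^{2\pi ix})}{4\pi^2}.
$$
For rational $x$, let $n$ be a common denominator of $\alpha(0)$ and $\alpha(x)$. Restrict the path to the $n$-fold
cyclic cover of the knot exterior, which multiplies $\alpha$ by $n$. Both endpoints extend to the $n$-fold cyclic branched
cover. Their invariants differ by $\pm n\,w(e^{2\pi ix})/4\pi^2$. Now use Proposition \ref{prop:span}.
\EPf

\subsection{The invariants $\mu$ and $\eta$}

For a closed strictly pseudoconvex CR three manifold with trivial $\xi$, the real number $\mu$ is defined in \cite{BE} as
the integral of the Chern-Simons form of the Cartan connection for the second Chern polynomial, pulled back by a section of the
Cartan bundle. For a spherical structure the Cartan connection is the flat connection of the holonomy. So
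\begin{equation}\label{eq:mu}
\mu(M)\equiv\pm\,\cs([M]_G)\pmod\Q.
\end{equation}
For a closed oriented Riemannian three manifold, $\eta$ denotes the $\eta$-invariant of the signature operator. Modulo $\Q$
it is a fixed non-zero rational multiple of the Chern-Simons invariant of the Levi-Civita connection \cite{APS}.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item There are connected closed spherical CR three manifolds $M_1,M_2,\dots$, with trivial contact plane field, such that
$$
1,\ \mu(M_1),\ \mu(M_2),\ \dots
$$
are linearly independent over $\Q$.
\item There are connected closed oriented conformally flat Riemannian three manifolds $M'_1,M'_2,\dots$ such that
$1,\eta(M'_1),\eta(M'_2),\dots$ are linearly independent over $\Q$. The same holds for their Chern-Simons invariants.
\end{enumerate}
\end{thm}
\Pf
By Proposition \ref{prop:eight} there is a sequence of closed oriented three manifolds with representations in $SU(2)$ whose
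invariants are linearly independent in $\R/\Q$. Theorem \ref{thm:holonomy} gives closed $G$-manifolds with the same classes
in $H_3(G)$.

In the CR case, choose them as in Proposition \ref{prop:c1} and pass to connected finite covers on which $\xi$ is trivial.
This multiplies each invariant by a positive integer. The first statement follows from (\ref{eq:mu}).

In the conformal case, choose a metric in the conformal class and an orthonormal frame. The flat Cartan connection is
$\gamma+\theta$, where $\gamma$ is the Levi-Civita connection and $\theta$ takes values in the odd part of the grading
$\mathfrak{so}(4,1)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. The two Chern-Simons forms differ by an exact form
and a multiple of
$$
{\rm tr}\left(2\theta\wedge F_\gamma+\theta\wedge d_\gamma\theta+\tfrac23\,\theta\wedge\theta\wedge\theta\right).
$$
The first and last terms have trace zero by parity, and the odd part of the flatness equation is $d_\gamma\theta=0$. So $\gamma$
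and the flat connection have the same Chern-Simons invariant. This proves the second statement.
\EPf

{\bf Remarks}
\begin{enumerate}
\item If the holonomy of $M$ extends over a compact oriented four manifold with boundary $M$, then $[M]_G=0$. Also $\cs$ is
constant along paths of representations. So no finite cover of $M_i$ (or of $M_i'$) can be deformed, through $G$-structures,
to the whole boundary at infinity of a convex cocompact complex (or real) hyperbolic manifold.
\item The proof shows that a sufficiently long list of manifolds contains one with irrational invariant. It does not tell which.
\item The manifolds $M_i'$ are not hyperbolic manifolds with their standard structure. The irrationality question of Neumann and Yang
\cite{NY} for hyperbolic metrics is not settled here.
\end{enumerate}

\end{document}
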